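# Markov chains on Cladograms with arbitrary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Metropolis chain that samples the Bayesian posterior on $n$-leaf Cladograms by pruning and regrafting subtrees. The data are $n$ sequences of length $N$, and nothing is assumed about how they were produced. For every reversible substitution model with i.i.d. branch lengths, and for $N\le c\log n$, we prove that the relaxation time is at most $e^{CN}n$ and the mixing time is at most $e^{CN}n\log^2 n$. The form of the first bound is optimal in both $n$ and $N$. Polynomial mixing for arbitrary data fails once $N/\log n\to\infty$. The proof cuts the tree into a random forest and then lets the forest have cycles. This leaves a finite-dimensional free energy, which turns out to be strictly concave for all data.

## 1. Introduction

Phylogenetic inference takes place on the set $\mathbf T_n$ of Cladograms: unrooted trees with leaves $1,\dots,n$ whose other vertices are unlabeled and have degree three. Deleting one of the $2n-3$ edges splits a Cladogram into two *branches*, and we call that edge the *stem* of each. Write $|S|$ for the number of leaves of a branch $S$. Our chains are built from two operations.

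(i) To *prune* $S$, remove it with its stem and suppress the vertex of degree two that remains.

(ii) To *regraft* $S$ on an edge of the remaining tree, subdivide that edge and join $S$ to the new vertex by its stem.

For distinct edges $e,e'$ of $\mathbf t$, obtain $\mathbf t^{e,e'}$ by pruning the branch with stem $e$ that does not contain $e'$ and regrafting it on $e'$. This is a *subtree prune and regraft* (SPR) move.

Aldous [2] proposed the chain that moves only leaves as a tractable model for the samplers used in phylogenetics. Pal [16] analyzed the Wright–Fisher diffusions with negative mutation rates that describe its subtree masses on the time scale $n^2$. The diffusion limit was constructed in [10, 13]. Its relaxation time [17] and mixing time [9] are of order $n^2$. For SPR, Evans and Winter [8] built a continuum analog, and Spade, Herbei and Kubatko [18] bounded the relaxation time by a power of $n$. Féray and Teyssier [9] ask for its mixing behavior. All this work concerns the uniform law, which is the case of no data.

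The law that one needs to sample is the posterior. Fix a set $A$ of *colors* with $|A|\le B$, a symmetric function $Q:A\times A\to[2,B]$, and data $\chi_1,\dots,\chi_n\in A$. Put

$$\pi(\mathbf t)\propto\sum_\sigma\ \prod_{\{u,v\}\text{ edge of }\mathbf t}Q(\sigma_u,\sigma_v),\tag{1}$$

where $\sigma$ runs over the colorings of the vertices with $\sigma_i=\chi_i$ at the leaves.

This includes the standard model. Take an irreducible reversible substitution process $(P_t)$ on a finite alphabet $\Sigma$, with stationary law $\varpi$, acting independently on $N\ge1$ sites. Take the uniform prior on $\mathbf T_n$ and i.i.d. branch lengths with a law $\mu\ne\delta_0$. Integrating out the lengths gives (1) with $A=\Sigma^N$ and

$$Q(a,b)\propto\int\prod_{j=1}^N\frac{P_t(a_j,b_j)}{\varpi(b_j)}\big(\varpi(a_j)\varpi(b_j)\big)^{1/3}\,\mu(dt).$$

The cube roots share the weight of an internal vertex among its three edges. Since $\mu$ charges some $[t_0,\infty)$ with $t_0>0$, we may take $B=e^{\kappa N}$, where $\kappa$ depends only on the model.

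The *SPR chain* chooses $(e,e')$ uniformly at the times of a rate-one Poisson process. It moves to $\mathbf t^{e,e'}$ with probability $\min\{1,\pi(\mathbf t^{e,e'})/\pi(\mathbf t)\}$. Let $t_{\rm rel}$ be its inverse spectral gap and $t_{\rm mix}$ its worst-case total variation mixing time.

Much less is known when data are present. Mossel and Vigoda [15] found data on five leaves for which $t_{\rm mix}$ is exponential in $N$. Štefankovič and Vigoda [19] proved fast mixing of a heat-bath SPR chain when the data come from a single tree with very short edges and $N$ is exponentially large in $n$. We know of no earlier polynomial bound in $n$ that holds for all data, even with $N$ fixed.

*Part* (1). We prove such a bound, and it is nearly linear. By Theorem 10, there are constants $c,C$ depending only on the model such that, for $1\le N\le c\log n$ and **every** data set,

$$cn\le t_{\rm rel}\le e^{CN}n,\qquad cn\log n\le t_{\rm mix}\le e^{CN}n\log^2n.$$

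The nearest-neighbor interchange (NNI) chain mixes in time $e^{CN}n^3\log^2n$. These bounds are not perturbations of the uniform case. The weights (1) vary by factors exponential in $n$, and the branches may be as short as we like.

*Part* (2). The dependence on $N$ cannot be improved in general. Theorem 11 embeds the obstruction of [15] in a tree of any size and gives data with $t_{\rm rel}\ge c\,2^Nn$. In that model the worst relaxation time is therefore $e^{\Theta(N)}n$ throughout our range. It is superpolynomial when $N/\log n\to\infty$.

*Part* (3). The Poissonization in [16] drops one global constraint, the total mass, and restores it afterward. We treat the absence of cycles in the same spirit. We code trees by matchings, as in [4], and cut edges at random, as in the Edwards–Sokal coupling [7]. The pieces are then joined uniformly. We control their arrangement by the martingale method of Lu and Yau [14], using a bijection in the style of Joyal [11]. Once cycles are allowed, the law of the pieces is of mean-field type. Its free energy is strictly concave whatever the data, which rules out competing phases. The cycles are removed by a perturbation argument in the spirit of [1].

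Section 2 collects the functional inequalities we need. Section 3 compares exchanges of branches with SPR moves. Section 4 treats the arrangement of the pieces, and Section 5 treats the pieces themselves. The theorems are proved in Section 6. Two auxiliary proofs are in the Appendix.

## 2. Some results about variance and entropy

From now on $c,C$ denote universal positive constants. We write $X\lesssim Y$ or $X=O^*(Y)$ if $|X|\le B^CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. Until Theorem 11 we assume $n\ge B^{C_0}$, where the universal constant $C_0$ is large enough that error terms such as $O^*(n^{-1/2})$ are small.

For a finite measure $m$, put

$$\operatorname{Var}_m(f)=\inf_a\int(f-a)^2dm,\qquad \operatorname{Ent}_m(f^2)=\inf_{a>0}\int\Big(f^2\log\frac{f^2}a-f^2+a\Big)dm .$$

Both increase with $m$ and scale linearly with it. We write $m|G$ for the unnormalized restriction of $m$ to $G$.

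To treat the two cases together, let $\mathcal V_m(f)$ stand for either $\operatorname{Var}_m(f)$ or $\operatorname{Ent}_m(f^2)/\log n$. The *average* of $f$ means $Ef$ in the first case and $(Ef^2)^{1/2}$ in the second. In both cases:

- $\mathcal V(f)$ is the integral of the conditional $\mathcal V(f)$, plus $\mathcal V$ of the conditional average.
- If $(\omega,\omega')$ is a coupling of two laws, the squared difference of the two averages is at most $E(f(\omega)-f(\omega'))^2$.

The following facts are classical; see [3, 5, 6, 12].

**Lemma 1.**

(i) *For a uniform permutation of $r\le2n$ objects, $\mathcal V(f)\le \frac Cr\sum_\gamma E(f-f\circ\gamma)^2$, where $\gamma$ runs over the transpositions.*

(ii) *For any law on $\{0,1\}$, both $\operatorname{Var}(f)$ and $\operatorname{Ent}(f^2)$ are at most $(f(1)-f(0))^2$. This bound and (i) tensorize.*

(iii) (Bakry–Émery) *If $m=e^{\Psi}dy$ on a convex body and $-\operatorname{Hess}\Psi\ge\lambda I$, then $\operatorname{Var}_m(f)$ and $\operatorname{Ent}_m(f^2)$ are at most $\frac2\lambda\int|\nabla f|^2dm$.*

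(iv) *For a probability measure, $\operatorname{Ent}(f^2)\le\operatorname{Ent}((f-Ef)^2)+2\operatorname{Var}(f)$ and $E[f^2Y]\le\operatorname{Ent}(f^2)+Ef^2\log Ee^Y$.*

(v) *If the Dirichlet form $\mathcal D$ of a reversible chain satisfies $\operatorname{Ent}_\pi(f^2)\le\alpha\mathcal D(f)$ for all $f$, then $t_{\rm mix}\le C\alpha\log\log(e^e/\min\pi)$.*

We also need a lattice version of (iii) that loses only a power of the dimension. It is proved in the Appendix.

**Lemma 2.** *Let $K\subset\mathbb R^D$ be a convex body, with $D\lesssim1$. Let $K^+$ be the set of lattice points within sup-distance $1$ of $K$, and let $K^-$ be the set of lattice points $z$ with $z+[-1,1]^D\subset K$. Suppose that, within sup-distance $1$ of $K$,*

$$e^{|\partial_i\Phi|}\lesssim1,\qquad |\partial_{ij}\Phi|\lesssim n^{-1},\qquad|\partial_{ijl}\Phi|\lesssim n^{-2},\qquad-\operatorname{Hess}\Phi\gtrsim I/n .$$

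*Then, with the sum taken over nearest neighbors $z,z'\in K^+$,*

$$\mathcal V_{e^\Phi|K^-}(\varphi)\lesssim n\sum e^{\Phi(z)}(\varphi(z)-\varphi(z'))^2 .$$

## 3. Exchanging branches

An SPR move replaces three edges by three others. Comparing (1) term by term gives $\pi(\mathbf t^{e,e'})\asymp\pi(\mathbf t)$. We use this freely for trees that are a bounded number of moves apart. In particular, the Dirichlet form of the chain is $\asymp\mathcal E(f)/n$, where

$$\mathcal E(f)=\frac1nE_\pi\sum_{e\ne e'}\big(f(\mathbf t^{e,e'})-f(\mathbf t)\big)^2 .$$

For a branch $S$ with $|S|\le n-2$, let $\delta_S(\mathbf t)$ be $f(\mathbf t)$ minus the unweighted mean of $f$ over the $2(n-|S|)-3$ ways of regrafting $S$. By Jensen's inequality,

$$E_\pi\sum_S\frac{n-|S|}{n}\,\delta_S^2\lesssim\mathcal E(f).\tag{2}$$

Let $S,S'$ be disjoint branches that do not together contain all the leaves. Write $d(S,S')$ for the distance between the vertices to which they are attached. Write $\nabla_{S,S'}f$ for the change in $f$ when they are exchanged.

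**Lemma 3.** *Uniformly in $q\in(0,1)$,*

$$\text{(i)}\ \ \frac1nE_\pi\sum_{S,S'}(\nabla_{S,S'}f)^2\lesssim\mathcal E(f),$$

$$\text{(ii)}\ \ E_\pi\sum_{S,S'}(1-q)q^{d(S,S')}\frac{|S||S'|}{n^2}(\nabla_{S,S'}f)^2\lesssim\mathcal E(f).$$

*Proof.* Pairs with $d=0$ contribute nothing. For (i), regraft $S$ on the stem of $S'$, and then regraft $S'$ on the edge that $S$ left. Each of these two moves determines the exchange up to two choices.

For (ii), fix $S$, $S'$ and the tree $\mathbf u$ left after pruning both. Let $\mathbf t(e_1,e_2)$ carry $S$ on the edge $e_1$ of $\mathbf u$ and $S'$ on the edge $e_2$. If $e_1=e_2$, they are attached along that edge in one of the two orders.

Mark each internal vertex of $\mathbf u$ independently with probability $q$. Call two edges connected if all vertices between them are marked. For $e_1,e_2$ this has probability $q^{d-1}$, where $d=d(S,S')$ in $\mathbf t(e_1,e_2)$. On this event, choose $e_3$ uniformly in the cluster of $e_1$ and perform the exchange along the path

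$$\mathbf t(e_1,e_2)\to\mathbf t(e_3,e_2)\to\mathbf t(e_3,e_1)\to\mathbf t(e_2,e_1).$$

Each step moves only $S$ or only $S'$. Its increment is therefore a difference of two values of $\delta_S$, or of $\delta_{S'}$.

The weight of $(e_1,e_2,e_3)$ is symmetric in the three edges. So each tree on the path receives total weight at most $Cq^{d-1}$, with $d$ measured in that tree. Hence the left side of (ii) is

$$\lesssim E_\pi\sum_{S,S':\,d\ge1}(1-q)q^{d-1}\frac{|S'|}{n}\,\delta_S^2 .$$

For fixed $S$ and $d$ the branches $S'$ are disjoint, so their sizes add up to at most $n-|S|$. Now apply (2). ∎

## 4. Cutting and restoring edges

Add labeled internal vertices $n+1,\dots,2n-1$ to the leaves, and give each of them two *slots*. A slot has the color of its owner. A *matching* $F$ is a set of edges $(s,u)$, each placing a vertex $u$ in a slot $s$, in which every slot and every vertex is used at most once. The owner of $s$ is then the parent of $u$.

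Vertices without a parent are *roots*, and unused slots are *open*. If there are $k=k(F)$ roots, there are $k-1$ open slots. A matching without cycles or loops is a *forest*, and its $k$ components are its *pieces*. A forest with $k=1$ is a *tree*.

Choose a coloring and a tree with probability

$$\mathbb P(\sigma,T)\propto\prod_{(s,u)\in T}Q(\sigma_s,\sigma_u).$$

Suppressing the root of $T$ gives a Cladogram $\mathbf t$ with a marked edge $\rho$. Every pair $(\mathbf t,\rho)$ comes from the same number of trees, and only the weight of $\rho$ differs from (1). Thus $\mathbb P(\mathbf t,\rho)\asymp\pi(\mathbf t)/n$. We regard a function $f$ on $\mathbf T_n$ as a function of $T$.

Cutting $T$ at several edges on one line of descent splits it into *blocks*, which we list from the root down. Every block but the last has one vacant slot. If we permute all blocks but the last, and put the top vertex of each block in the vacant slot of the one before, we get another tree.

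**Lemma 4.** *Let $F$ be a forest, $u$ a root, and $s$ an open slot in another piece. Put $e=(s,u)$. For a tree $T\supset F+e$ and an edge $e'=(s',u')\in T\setminus F$, define $T'$ as follows.*

(a) *If $e'=e$, put $T'=T$. If neither of $u,u'$ descends from the other, exchange their slots.*

(b) *If $u'$ is a proper ancestor of $u$, cut above $u'$ and $u$ to write $T=(X,Y,L)$. Put $T'=(Y,X,L)$.*

(c) *If $u'$ is a proper descendant of $u$, let $w$ be the root of the piece containing $s$. Cut above $w$, $u$ and $u'$ to write $T=(X,Y,Z,L)$, where $X$ is empty if $w$ is the root of $T$. Put $T'=(X,Z,Y,L)$.*

*Then $(T,e')\mapsto T'$ is a bijection onto the trees containing $F$.*

*Proof.* No edge of $F$ is cut, so $T'\supset F$. Conversely, take $T'\supset F$ and let $v$ be the vertex in slot $s$. Case (a) gives $v=u$ or $v$ incomparable with $u$, and the same exchange inverts it. Case (b) makes $v$ a proper ancestor of $u$. It is inverted by cutting above $v$ and $u$ and swapping the first two blocks. Case (c) makes $v$ a proper descendant of $u$. Whenever $v$ is such a descendant, $w$ lies between $u$ and $v$. So (c) is inverted by cutting above $u$, $w$ and $v$ and swapping the blocks with tops $u$ and $w$. ∎

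By induction, a forest with $k$ pieces lies in $(k-1)!$ trees, and a fraction $1/(k-1)$ of them contain a given edge $e$ as above. Let $g(F)$ be the average of $f$ over the trees containing $F$. It does not depend on the colors.

Attach independent uniform variables $\xi_u\in(0,1)$ to the vertices. For $\varepsilon\in(0,1]$, *cut* the edge $(s,u)$ of $T$ if $\xi_u\le\varepsilon/Q(\sigma_s,\sigma_u)$. Let $F_\varepsilon$ be the forest that remains.

A cut edge has weight $Q\cdot\varepsilon/Q=\varepsilon$ whatever its colors. Hence, given $\sigma$ and $(F_{\varepsilon'})_{\varepsilon'\ge\varepsilon}$, the tree $T$ is uniform among those containing $F_\varepsilon$. As $\varepsilon$ decreases, each cut edge is restored at rate $1/\varepsilon$. With $W=Q-1$, the law of $(\sigma,F_1)$ is

$$\nu(\sigma,F)=\text{const}\cdot(k-1)!\prod_{(s,u)\in F}W(\sigma_s,\sigma_u).\tag{3}$$

**Lemma 5.** *We have*

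$$\mathbb E\,\mathcal V(f\mid\sigma,F_1)\lesssim\mathcal E(f),\qquad\int\sum_{e\in F}\big(g(F)-g(F-e)\big)^2d\nu\lesssim\mathcal E(f).$$

*Proof.* It suffices to show that

$$I_\varepsilon:=\mathbb E\sum_{e\in T\setminus F_\varepsilon}\big(g(F_\varepsilon+e)-g(F_\varepsilon)\big)^2\lesssim\varepsilon\,\mathcal E(f).\tag{4}$$

Indeed, by (3) the second quantity in the lemma is at most $BI_1$. Summing squared martingale increments gives $\mathbb E\operatorname{Var}(f\mid\sigma,F_1)=\int_0^1I_\varepsilon\,d\varepsilon/\varepsilon$. For the entropy, the same formula holds with increments $y\log(y/x)-y+x$, where $x=g(F_\varepsilon)^2$ and $y=g(F_\varepsilon+e)^2$. Since $y\le(k-1)x$, such an increment is at most $C\log n\,(\sqrt y-\sqrt x)^2$.

To prove (4), use Lemma 4 as a coupling:

$$I_\varepsilon\le\mathbb E\sum_{e,e'\in T\setminus F_\varepsilon}\frac{(f(T)-f(T'))^2}{k-1}.$$

Fix $(\sigma,T)$. Edges are cut independently, with probabilities between $\varepsilon/B$ and $\varepsilon$. Condition on $e\ne e'$ being cut, and on the states of any edges above internal vertices. The edges above leaves then make $k-1$ dominate $1+\mathrm{Bin}(n-2,\varepsilon/B)$. So the conditional mean of $1/(k-1)$ is $\lesssim1/(\varepsilon n)$. Each choice of $(\mathbf t,\rho,u,u')$ therefore has weight $\lesssim\varepsilon\pi(\mathbf t)/n^2$. We consider three kinds of terms.

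*Case (a).* The Cladogram is unchanged, or two of its branches are exchanged. Sum over $\rho$ and apply Lemma 3(i).

*Case (b), and case (c) with $X$ empty.* Here three blocks $(X,Y,L)$ become $(Y,X,L)$. In $\mathbf t$, both $X$ and $L$ are branches. Regraft $X$ on the stem of $L$, which turns $Y$ into a branch, and then regraft $Y$ on $\rho$. The result is the Cladogram of $T'$.

The first move determines the term up to $O(n)$ choices of $\rho$. The second determines it up to $O(n)$ choices of the place in $Y$ that $X$ left. So every SPR move receives weight $\lesssim\varepsilon\pi(\mathbf t)/n$, as required.

*Case (c) with $X$ nonempty.* Let $j$ be the distance from $w$ to the owner of $s$. The $j$ edges between them are uncut and the edge above $w$ is cut. With $q=1-\varepsilon/B$, the term thus has weight

$$\lesssim\frac{\varepsilon}{n^2}\,\pi(\mathbf t)\,(1-q)q^j .$$

In $\mathbf t$ the four blocks lie along a path. Let a bar denote a block with its two ends reversed, and use the route

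$$XYZL\to X\bar YZL\to X\bar Y\bar ZL\to XZYL .$$

The first step exchanges the branches $X$ and $ZL$, which are at distance $j$. There are at most $2|X|$ choices of $\rho$ and at most $2|ZL|$ choices of $u'$, so Lemma 3(ii) applies.

The second step exchanges $X\bar Y$ with $L$, and the third exchanges $X$ with $L$. In either step, the exchange together with $\rho$ and $j$ determines all four blocks. In the second, one finds $X$ by walking toward $\rho$. In the third, one finds the end of $\bar Y$ by walking toward $L$. Summing over $\rho$ and $j$ leaves weight $\lesssim\varepsilon\pi(\mathbf t)/n$, so Lemma 3(i) applies. ∎

## 5. Allowing cycles

Let $n_a$ and $m_a$ be the numbers of leaves and of internal vertices of color $a$. Let $r_{ab}$ count the edges of $F$ that place a vertex of color $b$ in a slot of color $a$. The numbers of open slots and of roots of each color are

$$x_a=2m_a-\sum_br_{ab},\qquad y_b=m_b+n_b-\sum_ar_{ab},$$

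and $k=\sum_b y_b=1+\sum_a x_a$. Let $G(\theta)$ be the set where all of $r_{ab},x_a,y_b$ are at least $\theta n$.

**Lemma 6.** *There is $\theta=B^{-C}$ such that $\mathbb P\big((\sigma,F_1)\in G(\theta)\mid T\big)\ge1-n^{-3}$ for every $T$.*

*Proof.* The tree has at least $(n-2)/5$ vertex-disjoint edges that join internal vertices. Given all other colors and cuts, the ends of such an edge take any prescribed colors with probability at least $B^{-7}$. The edge is then cut, or uncut, with probability at least $1/B$. A binomial tail bound finishes the proof. ∎

Fix this $\theta$ and write $G=G(\theta)$. Let $\tilde\nu$ be given by (3), with the same constant, on *all* matchings. Put

$$\Gamma\varphi(\sigma,F)=\sum_{e\in F}\big(\varphi(\sigma,F)-\varphi(\sigma,F-e)\big)^2+\sum_{v,a}\big(\varphi(\sigma,F)-\varphi(\sigma^{v,a},F)\big)^2 .$$

Here $v$ runs over the isolated internal vertices, and $\sigma^{v,a}$ gives $v$ the color $a$.

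**Lemma 7.** *For every $\varphi$,*

$$\mathcal V_{\tilde\nu|G(\theta/2)}(\varphi)\lesssim\mathcal D:=\int_{k\ge\theta n/4}\Gamma\varphi\,d\tilde\nu .$$

*Proof.* Fix a color $o$. The counts are determined by the lattice vector $z=((m_a)_{a\ne o},(r_{ab}))$. Given $z$, the configuration is uniform.

*Step 1: transpositions.* Let $R_v$ delete all edges at $v$ and, if $v$ is internal, give it the color $o$. On $\{k\ge\theta n/4\}$, deleting the edge in a given slot, or above a given vertex, maps $\tilde\nu$ to a measure $\lesssim\tilde\nu$. Indeed, if the image has $k$ roots, there are at most $k$ ways to put the edge back, each of relative weight at most $B/(k-1)$. Recoloring an isolated vertex preserves the weight. Telescoping gives

$$\frac1n\sum_{v,v'}\int_{k\ge\theta n/4}(\varphi-\varphi\circ R_{v'}R_v)^2d\tilde\nu\lesssim\mathcal D .$$

By a *transposition* $\gamma$ we mean one of three operations:

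- exchanging the contents of two slots of the same color;
- exchanging the positions of two vertices of the same color as children;
- exchanging the labels of two internal vertices, which carry their colors and edges along.

Each preserves $z$ and $\tilde\nu$. It also leaves the image under $R_{v'}R_v$ unchanged, where $v,v'$ are the vertices involved. Hence

$$\frac1n\int_{k\ge\theta n/4}\sum_\gamma(\varphi-\varphi\circ\gamma)^2d\tilde\nu\lesssim\mathcal D .\tag{5}$$

*Step 2: fixed counts.* Given $z$ and $\sigma$, the matching is obtained from a fixed one by independent uniform permutations of the slots and of the children of each color. All these classes have size $\asymp n$. Given $z$, the coloring is obtained from a uniform permutation of the internal vertices, and the third kind of transposition couples neighboring colorings. So Lemma 1(i) and (5) bound the integral of $\mathcal V(\varphi\mid z)$ over $G(\theta/2)$ by $O^*(\mathcal D)$.

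*Step 3: neighboring counts.* Let $\bar\varphi(z)$ be the average of $\varphi$ given $z$, and let $E_z$ denote the corresponding expectation. Let $z,z'\in G(\theta/4)$, where $z'$ has one coordinate smaller by $1$. We claim that

$$(\bar\varphi(z)-\bar\varphi(z'))^2\lesssim\frac1nE_z\Gamma\varphi+\frac1{n^2}(E_z+E_{z'})\sum_\gamma(\varphi-\varphi\circ\gamma)^2.\tag{6}$$

If the coordinate is $r_{ab}$, couple the two laws by deleting a uniform edge of that type.

If it is $m_a$, choose a uniform internal vertex $v$ of color $a$. Transpose its two slots in turn with uniform open slots of color $a$, not reusing the first slot. Then transpose $v$, as a child, with a uniform root of color $a$. Each choice is among $\asymp n$ options. Given $\sigma$ and $v$, each intermediate matching is uniform conditioned on an event of probability $\asymp1$. At the end we have a uniform configuration with counts $z$ and a marked isolated vertex of color $a$.

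Recoloring $v$ with $o$ maps these configurations bijectively to those with counts $z'$ and a marked isolated vertex of color $o$. Running the same construction backward completes the coupling and proves (6).

*Step 4: the law of the counts.* Counting configurations, the mass of $z$ is a constant multiple of

$$e^{\Phi(z)}=(k-1)!\prod_a\frac{(2m_a)!\,(m_a+n_a)!}{m_a!\,x_a!\,y_a!}\prod_{a,b}\frac{W(a,b)^{r_{ab}}}{r_{ab}!}.$$

Extend $\Phi$ to real $z$ by the Gamma function, and let $K$ be the real polytope defined by the inequalities of $G(\theta/3)$. Near $K$ all factorials have arguments $\asymp n$. This gives the bounds in Lemma 2 on second and third derivatives. A unit step in $z$ multiplies $e^\Phi$ by a factor $\asymp1$, which gives the bound on first derivatives.

It remains to check concavity. Let dots denote derivatives in a direction $\dot z$, and put $\tau_a=\dot m_a/m_a$ and $\tau=\dot k/k$. The second derivative of $\log t!$ is $1/t+O(t^{-2})$. So, up to $O^*(|\dot z|^2/n^2)$, the quantity $-\ddot\Phi$ equals

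$$\sum_{a,b}r_{ab}\Big(\frac{\dot r_{ab}}{r_{ab}}-\tau_a\Big)^2+\sum_ax_a\Big(\frac{\dot x_a}{x_a}-\tau_a\Big)^2+\sum_by_b\Big(\frac{\dot y_b}{y_b}-\tau\Big)^2+\sum_a\frac{m_an_a}{m_a+n_a}\tau_a^2 .$$

Write this sum as $n\eta^2$ with $\eta\ge0$. Up to errors $O^*(n\eta)$, we then have

$$\dot r_{ab}=\tau_ar_{ab},\qquad\dot x_a=\tau_ax_a,\qquad\dot y_b=\tau y_b,\qquad\tau_an_a=0 .$$

Changing the sign of $\dot z$ if needed, choose $b$ with $\tau_b=\max_a|\tau_a|$. Since $\dot k=\sum_a\dot x_a$, we have $\tau\le\tau_b+O^*(\eta)$. The identity $\dot m_b=\sum_a\dot r_{ab}+\dot y_b$ gives

$$\sum_a(\tau_b-\tau_a)r_{ab}+(\tau_b-\tau)y_b=O^*(n\eta).$$

Hence $\tau_a=\tau_b+O^*(\eta)$ for every $a$. Some color has $n_a\ge n/B$, and for it $\tau_a=O^*(\eta)$. So all $\tau_a$ are $O^*(\eta)$, and $|\dot z|\lesssim n\eta$. This says that $-\operatorname{Hess}\Phi\gtrsim I/n$.

The counts in $G(\theta/2)$ lie in $K^-$, and $K^+\subset G(\theta/4)$. Lemma 2, together with (5) and (6), bounds $\mathcal V(\bar\varphi)$ by $O^*(\mathcal D)$. ∎

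We now remove the cycles. For an edge $e$ of a forest, let $\beta_e$ be the number of open slots below $e$ in its piece. Put

$$\Lambda=\frac1n+\frac1{n^2}\sum_{e\in F}(1+\beta_e)^2 .$$

**Lemma 8.** *There is a function $h$ of colored forests, with $1\le h\le e^B$, such that for every function $g$ of $F$ alone,*

$$\mathcal V_{h\nu|G}\big(g/\sqrt h\big)\lesssim\int(\Gamma g+g^2\Lambda)\,d\nu .$$

*Proof.* The cycles of a matching $F$ are vertex-disjoint. Obtain the forest $F^\circ$ by deleting, in each cycle, the edge above its least vertex.

For a piece $P$ with root $u$, put $c_P=k^{-1}\sum_sW(\sigma_s,\sigma_u)$. The sum is over the open slots $s$ of $P$ such that $u$ is the least vertex on the path from $u$ to the owner of $s$. Then $\sum_Pc_P\le B$. Define $h=\prod_P(1+c_P)$.

Relative to a given forest, its preimages with $j$ cycles have total weight

$$\frac{k^j}{(k-1)\cdots(k-j)}\,e_j,$$

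where $e_j\le B^j/j!$ is the $j$th elementary symmetric function of the $c_P$. The prefactor lies in $[1,C]$ for $j\le\sqrt k$ and is always at most $C^j$. When $k\ge\theta n/4$, the terms with $j>\sqrt k$ therefore add up to less than $1/2$. Closing at most $\sqrt k$ cycles takes $G$ into $G(\theta/2)$. So under $F\mapsto F^\circ$:

- the image of $\tilde\nu|G(\theta/2)$ is at least $\frac12h\nu|G$;
- the image of $\tilde\nu|\{k\ge\theta n/4\}$ is at most $Ch\nu|\{k\ge\theta n/4\}$.

Given a function $\psi$ of colored forests, apply Lemma 7 to $\varphi(\sigma,F)=\psi(\sigma,F^\circ)$. Recolorings, and deletions of edges on no cycle, commute with $F\mapsto F^\circ$.

Now let $e$ lie on a cycle whose deleted edge is $e_0$. If $e=e_0$, then $\varphi$ does not change. Otherwise use the path

$$F^\circ\to F^\circ-e\to F^\circ-e+e_0=(F-e)^\circ .$$

The first increment is a term of $\Gamma\psi$ at $F^\circ$, and the second is a term of $\Gamma\psi$ at $(F-e)^\circ$. Given $F-e$ and $e_0$, the edge $e$ places the root of the component of $e_0$ in an open slot. So the total relative weight of the possible $F$ is at most $B$. We conclude that

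$$\mathcal V_{h\nu|G}(\psi)\lesssim\int_{k\ge\theta n/4}h\,\Gamma\psi\,d\nu .$$

Deleting $e$ splits one piece, moves $\beta_e$ open slots, creates one more, and increases $k$ by one. It therefore changes $h$ by a factor $\asymp1$, and changes $\log h$ by $O^*((1+\beta_e)/n)$. Recoloring an isolated vertex changes $\log h$ by $O^*(1/n)$. Hence $h\,\Gamma(g/\sqrt h)\lesssim\Gamma g+g^2\Lambda$. Take $\psi=g/\sqrt h$. ∎

The error term is small because large pieces are rare. The proof is in the Appendix.

**Lemma 9.** *For every function $f$ of $T$, with $\Lambda=\Lambda(F_1)$,*

$$\mathbb E[f^2\Lambda]\lesssim\frac{\log n}n\Big(\operatorname{Ent}_{\mathbb P}(f^2)+\log n\;\mathbb Ef^2\Big).$$

## 6. Mixing time

**Theorem 10.** *There are universal constants $c,C,C_0$ such that the following holds. Let $\pi$ be given by (1) with $n\ge B^{C_0}$ and arbitrary data. Then, for all $f$,*

$$\operatorname{Var}_\pi(f)\le B^C\mathcal E(f),\qquad\operatorname{Ent}_\pi(f^2)\le B^C\log n\;\mathcal E(f).$$

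*The SPR chain satisfies*

$$cn\le t_{\rm rel}\le B^Cn,\qquad cn\log n\le t_{\rm mix}\le B^Cn\log^2n .$$

*The Metropolis chain that proposes a uniform NNI move at rate one has $t_{\rm rel}\le B^Cn^3$ and $t_{\rm mix}\le B^Cn^3\log^2n$.*

*Proof.* It suffices to prove the two inequalities under $\mathbb P$. We have $g(F_1)^2\le\mathbb E[f^2\mid\sigma,F_1]$, so Lemmas 5 and 8 give

$$\mathcal V_{h\nu|G}(g/\sqrt h)\lesssim\mathcal E(f)+\mathbb E[f^2\Lambda].\tag{7}$$

We begin with the entropy. Since $f$ depends only on $T$, Lemma 6 gives

$$\operatorname{Ent}_{\mathbb P}(f^2)\le2\operatorname{Ent}_{\mathbb P|G}(f^2)\le2\,\mathbb E\operatorname{Ent}(f^2\mid\sigma,F_1)+2\operatorname{Ent}_{\nu|G}(g^2).$$

Since $0\le\log h\le B$, we also have

$$\operatorname{Ent}_{\nu|G}(g^2)\le\operatorname{Ent}_{h\nu|G}(g^2/h)+B\,\mathbb Ef^2 .$$

Apply Lemma 5, (7) and Lemma 9. The entropy reappears on the right with coefficient $O^*(n^{-1}\log^2n)$ and can be absorbed. This leaves

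$$\operatorname{Ent}_{\mathbb P}(f^2)\lesssim\log n\;\mathcal E(f)+\mathbb Ef^2.\tag{8}$$

For the variance, add a constant to $f$ so that $\int_Gg\sqrt h\,d\nu=0$. Then $\operatorname{Var}_{h\nu|G}(g/\sqrt h)=\int_Gg^2d\nu$. Lemmas 5, 6 and 9, with (7) and (8), give

$$\frac12\mathbb Ef^2\le\mathbb E\operatorname{Var}(f\mid\sigma,F_1)+\int_Gg^2d\nu\lesssim\mathcal E(f)+\frac{\log^2n}{n}\big(\mathcal E(f)+\mathbb Ef^2\big).$$

Absorbing the last term proves the variance inequality. Lemma 1(iv) then removes the term $\mathbb Ef^2$ from (8). The upper bounds for SPR follow from Lemma 1(v), since $\log(1/\min\pi)\le Cn\log n$.

An SPR move can be performed by sliding the pruned branch along a path of at most $2n$ edges. Each step is an NNI move, and all trees on the way have comparable weights. Each NNI move is used by $O(n^2)$ SPR moves. So $\mathcal E(f)$ is at most $B^Cn^3$ times the Dirichlet form of the NNI chain, which gives the bounds for that chain.

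For the lower bounds, call two leaves a *cherry* if they share a neighbor. Regrafting one of them in all possible ways shows that a given pair is a cherry with $\pi$-probability $\lesssim1/n$. A cherry survives until one of its two leaf edges is proposed as $e$ or $e'$, which happens at rate at most $4/(2n-3)$. Testing the spectral gap on the indicator of a cherry gives $t_{\rm rel}\ge cn$.

Finally, start from a tree with $\lfloor n/2\rfloor$ cherries. A proposal touches two given cherries at once only at rate $O(n^{-2})$. By Chebyshev's inequality, at least $\sqrt n$ cherries are untouched at time $cn\log n$, with probability close to one. Under $\pi$, the expected number of these pairs that are cherries is $O^*(1)\le n^{1/4}$. Hence $t_{\rm mix}\ge cn\log n$. ∎

Taking $B=e^{\kappa N}$ gives the bounds of Part (1). The next result uses the conflicting pairs of cherries from [15].

**Theorem 11.** *Consider the symmetric two-state model in which each site flips on each edge with a small fixed probability $p$. For every $n\ge5$ and every $N$ divisible by $4$, there are data for which the SPR chain has $t_{\rm rel}\ge c\,2^Nn$.*

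*Proof.* For each of the pairs $\{1,2\},\{3,4\},\{1,3\},\{2,4\}$, take $N/4$ sites at which that pair has state $1$ and all other leaves have state $0$. Let $\ell_{ij}(\mathbf t)$ be the likelihood of such a site, and let $\ell_0(\mathbf t)$ be that of an all-zero site. Put $\lambda=p/(1-p)$.

Condition a site on having all leaves in state $0$. A connected set of $j$ internal vertices has $j+2$ boundary edges. By the Peierls bound, a given internal vertex has state $1$ with probability $\Theta(\lambda^3)$. Two given internal vertices both have state $1$ with probability $O(\lambda^4)$.

Changing a leaf to state $1$ multiplies the weight by $\lambda$ or $1/\lambda$, according to the state of its neighbor. It follows that $\ell_{ij}/\ell_0=\Theta(\lambda)$ if $\{i,j\}$ is a cherry, and $\ell_{ij}/\ell_0=\Theta(\lambda^2)$ otherwise. An SPR move changes $\ell_0$ by a bounded factor, because the five vertices involved all have state $0$ with probability at least $1/2$.

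Let $H$ be the set of trees having both cherries $\{1,2\}$ and $\{3,4\}$. Swapping the labels $2$ and $3$ shows that $\pi(H)\le1/2$.

No single move leads from $H$ to a tree with cherries $\{1,3\}$ and $\{2,4\}$. Indeed, the restrictions of two such trees to the leaves $1,\dots,5$ share neither a cherry nor a quartet, whereas an SPR move on five leaves preserves one or the other. So a move out of $H$ leads to a tree with at most one of the four cherries. It is accepted with probability at most $(C\lambda)^{N/4}\le2^{-N}$. Such moves are proposed at rate at most $C/n$. Testing the spectral gap on $1_H$ finishes the proof. ∎

**Remark.** In the range of Theorem 10 there are fewer possible sequences than leaves, so many taxa share a sequence. By Theorem 11, sequences much longer than $\log n$ require some assumption on the data. We do not determine whether the second factor $\log n$ in the bound on $t_{\rm mix}$ is needed. Nor do we prove that Aldous's leaf chain keeps its time scale $n^2$ in the presence of data, since our argument moves large branches.

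## Appendix: Proofs of two auxiliary lemmas

**Proof of Lemma 2.** Let $\omega(t)=\cos^2(\pi t/2)1_{\{|t|\le1\}}$. This is a probability density whose integer translates add up to one. The function $L(s)=\log\int e^{st}\omega(t)\,dt$ is nonnegative, and its first two derivatives are bounded by $1$. Put

$$\Psi=\Phi-\sum_iL(\partial_i\Phi).$$

Then $\operatorname{Hess}\Psi=\operatorname{Hess}\Phi+O^*(n^{-2})$, so $-\operatorname{Hess}\Psi\gtrsim I/n$. Consider the measure $e^{\Psi(y)}\prod_i\omega(y_i-z_i)\,dy$ on pairs $(y,z)\in K\times\mathbb Z^D$. For $|y-z|_\infty\le1$,

$$\Psi(y)=\Phi(z)+\sum_i\big[(y_i-z_i)\,\partial_i\Phi(z)-L(\partial_i\Phi(z))\big]+O^*(1/n).\tag{9}$$

So the $z$-marginal is at least $e^{\Phi(z)}/2$ on $K^-$. It suffices to bound $\mathcal V(\varphi)$ under this joint measure.

Given $y$, the coordinates of $z$ are independent and take two values each. Let $\nabla_i\varphi$ be the difference of $\varphi$ between the two values of $z_i$, and put $J(y)=\sum_iE[(\nabla_i\varphi)^2\mid y]$. Lemma 1(ii) bounds the conditional variance and entropy by $J(y)$.

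The conditional average $\bar\varphi(y)$ satisfies $|\nabla\bar\varphi|^2\le CJ$. For the arithmetic mean this is immediate. For the quadratic mean, use that the derivative of $(a^2\cos^2t+b^2\sin^2t)^{1/2}$ is at most $2|a-b|$ in absolute value when $a,b\ge0$.

Lemma 1(iii) now gives $\mathcal V(\varphi)\lesssim n\int_KJe^\Psi dy$. By (9), the lattice edge from $z$ in direction $i$ receives weight at most $2e^{\Phi(z)+|\partial_i\Phi(z)|}\lesssim e^{\Phi(z)}$ in this integral. ∎

**Proof of Lemma 9.** Let $\Delta$ be the largest number of vertices in a piece of $F_1$. We first bound its tail on $G$.

Work under $\tilde\nu$, conditioned on $\sigma$ and on counts in $G$. Explore the descendants of an internal vertex, one slot at a time, for at most $j_0=\theta^2n/100$ slots. Given the past, a slot of color $a$ holds a new internal vertex of color $b$ with probability at most

$$\frac{r_{ab}}{2m_a-j_0}\cdot\frac{m_b}{m_b+n_b-j_0}\le\frac{M_{ab}}2,\qquad M_{ab}:=\Big(1+\frac\theta4\Big)\frac{r_{ab}\,m_b}{m_a(m_b+n_b)}.$$

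Since $y_b\ge\theta n$ and $m_b+n_b\le2n$, we have $\sum_am_aM_{ab}\le(1-\theta/4)m_b$. So the vector $\alpha=\sum_{i\ge0}M^i\mathbf 1$ satisfies $\alpha=\mathbf 1+M\alpha$ and $\alpha_a\le8/\theta^2$.

Consider the sum of $\alpha$ over the colors of the internal vertices that have been found but not yet explored. Exploring one vertex changes it by $O(\theta^{-2})$, with conditional mean at most $-1$. By Azuma's inequality, the probability of finding $j\le j_0/2$ internal vertices is at most $Ce^{-c\theta^4j}$. By monotonicity it is at most $Ce^{-c\theta^6j}$ for every $j\le 2n$.

The proof of Lemma 8 shows that $\tilde\nu(G)\le Ce^B$, and $\nu\le\tilde\nu$. Therefore

$$\nu(G\cap\{\Delta\ge j\})\le Ce^Bn\,e^{-c\theta^6j}.$$

The second inequality of Lemma 1(iv), with $Y$ a small multiple of $\theta^6\Delta1_G$, gives

$$\mathbb E[f^2\Delta1_G]\lesssim\operatorname{Ent}_{\mathbb P}(f^2)+\log n\;\mathbb Ef^2.\tag{10}$$

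Given $(\sigma,T)$, edges are cut independently with probability at least $1/B$. Together with Lemma 6, this shows that the following event has probability at least $1-Cn^{-3}$ given $T$: the configuration lies in $G$, and every vertex is within distance $4B\log n$ of the root of its piece.

On this event $\sum_e\beta_e\lesssim n\log n$ and $\beta_e\le\Delta+1$, so $\Lambda\lesssim\Delta\log n/n$. Off this event $\Lambda\le Cn$, which contributes at most $Cn^{-2}\,\mathbb Ef^2$. The lemma follows from (10). ∎
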